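# Complete Conversion in Four-Wave Mixing of Matter Wavepackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three wavepackets Bragg-diffracted from a Bose-Einstein condensate generate a fourth. Trippenbach, Band and Julienne [Phys. Rev. A 62, 023608 (2000)] calculated this output in three dimensions and found that it saturates well below the limit set by atom-number conservation. We prove that the limit, which can be as high as one half of all the atoms, can be approached arbitrarily closely for any smooth, localized density profile. The packets are in free flight and the scattering length is constant. Only the phase curvature of the parent condensate and a small Bragg detuning are adjusted. We show that an astigmatic phase is exactly equivalent, in the envelope equations, to a linear sweep of the phase mismatch. A slow sweep converts the pumps at every density, and the conversion survives the rest of the collision. The result is an asymptotic theorem for the three-dimensional Gross-Pitaevskii equation.

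## I. Introduction

A central question about any wave-mixing process is how much of the input it can convert. In four-wave mixing (4WM) of matter waves, pumps 1 and 3 each give up one atom while the probe 2 and the new wave 4 each gain one. If the initial fractions are $f_1,f_2,f_3$, the output fraction obeys the Manley-Rowe bound

$$f_4\le f_*\equiv\min(f_1,f_3)<\tfrac12 .\tag{1}$$

Trippenbach, Band and Julienne [1] developed the three-dimensional theory of this process from the Gross-Pitaevskii equation (GPE) and the slowly-varying-envelope approximation (SVEA). Their calculations agree with the NIST experiment [2], which gave typically 6% and at best 10.6% when $f_*\approx41\%$. They found that the output saturates with atom number, partly flows back into the pumps, and is reduced by the phase that the condensate acquires after release. Large gain has since been observed for a weak probe [3]. A recent single-component experiment with tunable scattering length found a maximum yield of 5.5% [4].

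Plane-wave models can come close to the bound (1) [5,6], and a constant mismatch can improve the transfer [7,8]. In these models, however, the conversion time is inversely proportional to the density. The different parts of a real cloud therefore cannot all be converted at the same moment.

The remedy known in optics is to sweep the mismatch slowly through zero. This has been developed for three-wave [9] and four-wave [10,11] mixing, and was suggested for the mixing of condensate excitations in Ref. [12]. We borrow this idea. For colliding packets it leaves two problems. A sweep has to be produced without a medium. The conversion must also persist while packets of nonuniform density slide through one another for many nonlinear times.

In this paper we solve both problems and show that the bound (1) is sharp for finite three-dimensional packets. We know of no earlier result that reaches it for such packets. Section II develops the theory. Section III derives the output and relates it to the NIST experiment. Section IV gives a summary and outlook. All results are analytical.

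## II. Theory of Swept Four-Wave Mixing

Sections II A and II B specify the initial state and the parameters. Section II C derives the envelope equations and shows how a quadratic phase enters them. Section II D treats the sweep at fixed density, and Sec. II E shows that the populations then remain frozen.

We consider the "half collision" of Ref. [1], in the frame where the pump momenta are opposite. Let $\mathbf e$ and $\mathbf e'$ be non-collinear unit vectors in the $xy$ plane, and set

$$\mathbf e_3=-\mathbf e_1=\mathbf e,\quad \mathbf e_2=-\mathbf e_4=\mathbf e',\quad \mathbf k_{1,3}=K\mathbf e_{1,3},\quad \mathbf k_{2,4}=K'\mathbf e_{2,4}.$$

Momentum is matched exactly, but $K'$ may differ slightly from $K$.

### A. Bragg copies of a chirped condensate

The condensate obeys the GPE with no external potential and with coupling $NU_0=4\pi\hbar^2Na_0/m$. As in Ref. [1], the Bragg pulses make three copies of one parent:

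$$\Psi(\mathbf r,0)=\Psi_0(\mathbf r)\,e^{iS(\mathbf r)+imbz^2/2\hbar}\sum_{j=1}^3\sqrt{f_j}\,e^{i\mathbf k_j\cdot\mathbf r},\qquad S=\tfrac12\,\mathbf r\cdot\beta\,\mathbf r .\tag{2}$$

Here $f_j>0$, $\sum f_j=1$, $b\ge0$, and $\beta$ is a real symmetric matrix acting in the $xy$ plane. A short pulse of an anisotropic quadratic potential imprints such a phase. The normalized profile $\Psi_0$ is any smooth function that decays rapidly together with its derivatives.

We define $f_4(t)$ as the fraction of atoms whose in-plane wavevector is closer to $\mathbf k_4$ than to the other three $\mathbf k_j$.

### B. Time scales and dimensionless parameters

We measure length in units of $L=(\max|\Psi_0|)^{-2/3}$ and time in units of the nonlinear time $t_{NL}=\hbar L^3/NU_0$. The profile becomes $\chi$, with $\int|\chi|^2=1$ and $\max|\chi|=1$. The GPE becomes

$$i\partial_t\Psi=-\tfrac{\epsilon}{2}\nabla^2\Psi+|\Psi|^2\Psi ,\qquad \epsilon=\frac{L}{4\pi Na_0}.\tag{3}$$

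The parameter $\epsilon$ is of order $t_{NL}/t_{DF}$, where $t_{DF}$ is the diffraction time. The packet speed $h=\epsilon K$ is of order $t_{NL}/t_{col}$, where $t_{col}$ is the collision time. The initial mismatch is $\delta_0=\epsilon(K'^2-K^2)$. The limit $\epsilon\to0$ is always taken at fixed $h,\delta_0,b,\beta$.

The chirp along $z$ makes the cloud expand by the factor $\lambda=1+bt$. The scaling substitution [13]

$$\Psi=\lambda^{-1/2}e^{ibz^2/2\epsilon\lambda}\,\phi(x,y,z/\lambda,t)$$

turns Eq. (3) exactly into

$$i\partial_t\phi=-\tfrac{\epsilon}{2}\left(\partial_x^2+\partial_y^2+\lambda^{-2}\partial_z^2\right)\phi+g|\phi|^2\phi,\qquad g=\frac1{1+bt}.\tag{4}$$

It leaves the in-plane momentum distribution unchanged. From now on $\mathbf r$ denotes the scaled coordinates.

### C. Slowly varying envelope equations

Insert $\phi=\sum_{j=1}^4\Phi_je^{i(\mathbf k_j\cdot\mathbf r-\epsilon k_j^2t/2)}$ into Eq. (4). The cubic term $\Phi_j\Phi_k^*\Phi_l$ is detuned from a free wave of the same wavevector by

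$$\Omega=\epsilon(\mathbf k_j-\mathbf k_k)\cdot(\mathbf k_l-\mathbf k_k).$$

This vanishes if $k=j$ or $k=l$. It equals $\pm\delta_0$ if $j,l$ form one of the pairs $(1,3)$, $(2,4)$ and $k$ belongs to the other. In all remaining cases $|\Omega|\ge{\rm const}/\epsilon$. Keeping the first two classes and letting $\epsilon\to0$ gives

$$iD_j\Phi_j=g(2\rho-n_j)\Phi_j+2gQ_j,\qquad D_j=\partial_t+h\,\mathbf e_j\cdot\nabla,\tag{5}$$

where $n_j=|\Phi_j|^2$, $\rho=\sum_j n_j$, and

$$Q_1=e^{-i\theta}\Phi_2\Phi_4\Phi_3^*,\qquad Q_3=e^{-i\theta}\Phi_2\Phi_4\Phi_1^*,$$
$$Q_2=e^{i\theta}\Phi_1\Phi_3\Phi_4^*,\qquad Q_4=e^{i\theta}\Phi_1\Phi_3\Phi_2^*,$$

with $\theta=\delta_0t$. The factor 2 multiplying $Q_j$ counts the two orderings of $j,l$. It is implied by Eq. (9) of Ref. [1], although it is missing from the explicit Eqs. (12)–(15) of the preprint.

Equation (5) gives $D_4n_4=D_2n_2=-D_1n_1=-D_3n_3$. Integrating over space gives the bound (1).

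**Accuracy of the SVEA.** We follow the method of Carles, Dumas and Sparber [14]. Suppose that the $\Phi_j$ stay bounded on a finite time interval. They then stay in every Sobolev space $H^s$, because $d\|\Phi\|_{H^s}/dt\le C_s\|\Phi\|_\infty^2\|\Phi\|_{H^s}$.

For each discarded cubic term, add to the ansatz that term multiplied by $-g/\Omega$. These corrections are $O(\epsilon)$ and cancel the discarded terms. The corrected ansatz satisfies Eq. (4) and the initial condition up to $O(\epsilon)$ in the norm $\|\hat X\|_{L^1}+\|\hat X\|_{L^2}$, where the hat denotes the Fourier transform.

This norm is submultiplicative up to a constant. It is unchanged by plane-wave factors and by free propagation. Gronwall's inequality therefore bounds the error of the ansatz by $O(\epsilon)$ on the interval. In particular,

$$\lim_{\epsilon\to0}f_4(t)=\int n_4(\mathbf r,t)\,d^3r.\tag{6}$$

**The chirp as a sweep.** Put $\Phi_j=e^{iS_j}A_j$ with $S_j=S(\mathbf r-h\mathbf e_jt)$. Then $D_jS_j=0$, and

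$$S_1+S_3-S_2-S_4=h^2t^2(\mathbf e\cdot\beta\mathbf e-\mathbf e'\cdot\beta\mathbf e')$$

does not depend on $\mathbf r$. The $A_j$ thus obey Eq. (5) with the unchirped initial values $A_j=\sqrt{f_j}\,\chi$ for $j\le3$ and $A_4=0$, but with

$$\theta(t)=\delta_0t-\tfrac12ct^2,\qquad c=2h^2(\mathbf e'\cdot\beta\mathbf e'-\mathbf e\cdot\beta\mathbf e).\tag{7}$$

An in-plane quadratic phase is therefore exactly equivalent to a spatially uniform sweep of the mismatch, $\dot\theta=\delta_0-ct$. This holds at any strength of the nonlinearity. Any value of $c$ can be obtained by taking $\beta$ proportional to the projector on $\mathbf e'$.

Below we choose

$$\delta_0>1,\qquad b=1/T,\qquad c=\delta_0/T.\tag{8}$$

The mismatch then crosses zero at $t=T$, when expansion has halved the density.

### D. Adiabatic passage at fixed density

For $h=0$ each point evolves separately. We have $A_j=\chi\,u_j(t,\nu)$ with $\nu=|\chi|^2\in[0,1]$, where

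$$i\dot u_j=\nu g\left[(2-|u_j|^2)u_j+2Q_j(u)\right].\tag{9}$$

Let $q=|u_4|^2$. The other three populations are $f_1-q$, $f_2+q$ and $f_3-q$. We shall show that, for each $\nu>0$, the limit $q_\infty=\lim_{t\to\infty}q$ exists and

$$\liminf_{T\to\infty}q_\infty\ \ge\ f_*-\Gamma,\qquad \Gamma\equiv\frac{4}{27(\delta_0-1)^2}.\tag{10}$$

The right-hand side does not depend on the density. We may assume $\Gamma<f_*$, since otherwise the inequality is trivial.

Define $\gamma=\arg Q_4-\arg u_4$ and a new time by $d\tau=\nu g\,dt$. Equation (9) becomes $d\gamma/d\tau=\partial_qH$, $dq/d\tau=-\partial_\gamma H$, with

$$H=\Delta q+W,\qquad W=(f_1+f_3-f_2)q-2q^2+4R\cos\gamma,\tag{11}$$

$$R=\sqrt{q(f_2+q)(f_1-q)(f_3-q)},\qquad \Delta=\frac{\dot\theta}{\nu g}=\frac{\delta_0}{\nu}\left(1-\frac{t^2}{T^2}\right).$$

Note that $|W|\le2$ and $dH/d\tau=q\,d\Delta/d\tau$. Since $\tau=\nu T\ln(1+t/T)$, the parameter $\Delta$ is a fixed smooth decreasing function of $\tau/T$.

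In the coordinate $\zeta=\sqrt q\,e^{i\gamma}$, $H$ is smooth on the disk $q<f_*$ and has no critical point at $\zeta=0$. On the boundary $q=f_*$ it has a constant value $H_b(\Delta)$.

**Shape of the orbits.** Write $R=R_1R_2$ with $R_1=\sqrt{q(f_2+q)}$ and $R_2=\sqrt{(f_1-q)(f_3-q)}$. Both factors are concave. The inequality of arithmetic and geometric means gives $R_1'\ge1$ and $R_2'\le-1$. Hence $R''\le2R_1'R_2'\le-2$.

Let $H_+(q)$ and $H_-(q)$ be the values of $H$ at $\gamma=0$ and $\gamma=\pi$. Then

$$H_+''=-4+4R''\le-12,\qquad H_-''=-4-4R''\ge4.\tag{12}$$

The mixing term thus outweighs the phase-modulation term at every population. Critical points require $\sin\gamma=0$, so by Eq. (12) they can only be the global maximum or minimum.

A level $H=E\ne H_b$ covers the set $H_-(q)\le E\le H_+(q)$, which is an interval by Eq. (12). The level consists of two arcs $\pm\gamma(q)$ joined at their ends. Unless $E$ is an extreme value, it is therefore a single regular closed orbit.

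**Initial action.** Let $J$ be the area $\int dq\,d\gamma/2\pi$ of the region where $H$ does not exceed its value on the trajectory. Every level set has zero area, so $J$ is a continuous function of that value and of $\Delta$. The extreme levels have $J=0$ and $J=f_*$.

Initially $H=0$ and $\Delta\ge\delta_0$. We have $f_1+f_3-f_2-2q\ge-1$. We also have $R^2\le q/27$, because the last three factors of $R^2$ have sum at most 1. For $q>0$, the condition $H\le0$ thus requires

$$\cos\gamma<0,\qquad q\le\frac{16\cos^2\gamma}{27(\delta_0-1)^2}.$$

Integrating over $\gamma$ shows that the initial action satisfies $J_0\le\Gamma$.

**The passage.** We use the classical adiabatic theorem [15]. Let a smooth Hamiltonian with one degree of freedom depend on $\tau/T$. While a trajectory stays in a compact family of regular closed orbits, its action changes by $O(1/T)$ over a bounded range of $\tau/T$.

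The level $H_b$ needs separate treatment, since it can be a separatrix when $f_1=f_3$. Follow the motion until $\Delta=-\Delta_1$, with $\Delta_1>0$ fixed. Take $\eta>0$ such that $J_0+3\eta<f_*$. The function $G=H-H_b$ obeys

$$\frac{dG}{d\tau}=(q-f_*)\frac{d\Delta}{d\tau}\ge0 .$$

By compactness, we can choose $\kappa>0$ so that the band $|G|\le\kappa$ has area less than $\eta$ throughout this range of $\Delta$. The trajectory passes through at most three stages, in the following order.

1. While $G<-\kappa$, the action cannot cross $[J_0+\eta/2,J_0+\eta]$ if $T$ is large, by the adiabatic theorem.
2. While $|G|\le\kappa$, the action is at most the area of the region $G\le\kappa$. This region shrinks with time, because $G$ increases at every fixed point of the disk. So $J$ exceeds its value on entering this stage by at most $\eta$.
3. While $G>\kappa$, the action cannot cross $[J_0+5\eta/2,J_0+3\eta]$ if $T$ is large, again by the adiabatic theorem.

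Hence $J\le\Gamma+3\eta$ at $\Delta=-\Delta_1$ for all large $T$.

**Final population.** At $\Delta=-\Delta_1$, every point of the disk with population at least $H/\Delta+2/\Delta_1$ has energy at most $H$. Therefore

$$H/\Delta\ge f_*-J-2/\Delta_1 .$$

Afterwards $d(H/\Delta)=-W\,d\Delta/\Delta^2$. So $H/\Delta$ converges, and it changes by at most $2/\Delta_1$ whatever the sweep rate. The population $q=H/\Delta-W/\Delta$ has the same limit. Thus

$$q_\infty\ge f_*-\Gamma-3\eta-4/\Delta_1$$

for large $T$. Letting $\eta\to0$ and $\Delta_1\to\infty$ proves Eq. (10).

### E. Freezing of the populations

For small $h$ the packets overlap for a time of order $1/h$, long after the passage. The coupling $g\sim T/t$ is not integrable, so a direct Gronwall estimate gives no bound uniform in $h$. Moreover, spatial structure in the envelopes can bring the mixing back into resonance.

The way out is that a linear sweep limits the effect of each resonance, as in Rosenbluth's analysis of parametric gain [16]. We combine this fact with a normal-form transformation [17].

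Let $\|\cdot\|$ be the $H^2(\mathbb R^3)$ norm, and let $\|A\|=\max_j\|A_j\|$. We need the inequalities

$$\|XY\|\le C\|X\|\|Y\|,\qquad \|e^{i\Theta}X\|\le C(1+\|\Theta\|)^2\|X\|\quad(\Theta\text{ real}).\tag{13}$$

Both follow by differentiating twice and using $H^2\subset L^\infty$ and $H^1\subset L^4$. The first also holds with $\hat X,\hat Y$ replaced by their moduli. It implies that a solution of Eq. (5) continues as long as $\|A\|$ is finite.

We shall prove the following. For fixed $\delta_0$ and $T$ there are constants $t_*$ and $C$, *independent of $h\ge0$*, with this property. If

$$t_0\ge t_*,\qquad M\equiv\max(1,\|A(t_0)\|)\le t_0^{1/100},\tag{14}$$

then the solution exists for all $t\ge t_0$, and

$$\|A(t)\|\le CM^5\ln^2t,\tag{15}$$

$$\int\left|n_j(\mathbf r+h\mathbf e_jt,t)-n_j(\mathbf r+h\mathbf e_jt_0,t_0)\right|d^3r\le Ct_0^{-2/5}.\tag{16}$$

**Removing the mixing term.** For real $\omega$ define

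$$F(t,\omega)=2i\int_t^\infty g(s)\,e^{i\theta(s)+i\omega(s-t)}\,ds .$$

The phase has second derivative $-c$. By van der Corput's lemma [18], the integral of the exponential over any interval is at most $8/\sqrt c$ in modulus. Since $g$ decreases to zero, integration by parts gives

$$|F(t,\omega)|\le16\,g(t)/\sqrt c\qquad\text{for every }\omega.\tag{17}$$

Write $A_j=\int\hat A_j(\boldsymbol\xi)e^{i\boldsymbol\xi\cdot\mathbf r}d^3\xi$, and define

$$B_4=\int F(t,\omega)\,\hat A_1(\boldsymbol\xi_1)\hat A_3(\boldsymbol\xi_3)\hat A_2(\boldsymbol\xi_2)^*\,e^{i\boldsymbol\xi\cdot\mathbf r}\,d^3\xi_1d^3\xi_2d^3\xi_3,$$

$$\boldsymbol\xi=\boldsymbol\xi_1+\boldsymbol\xi_3-\boldsymbol\xi_2,\qquad \omega=h(\mathbf e_4\cdot\boldsymbol\xi-\mathbf e_1\cdot\boldsymbol\xi_1-\mathbf e_3\cdot\boldsymbol\xi_3+\mathbf e_2\cdot\boldsymbol\xi_2).$$

Define $B_1,B_2,B_3$ from $Q_1,Q_2,Q_3$ in the same way, with $\theta\to-\theta$ for $j=1,3$. Because $\partial_tF+i\omega F=-2ige^{i\theta}$,

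$$iD_jB_j=2gQ_j+iB_j' .$$

Here $B_j'$ is the sum of the three expressions obtained from $B_j$ by replacing one factor $A_k$ with $D_kA_k$. Equation (5) gives $\|D_kA_k\|\le Cg\|A\|^3$. Equations (13) and (17) then give

$$\|B_j\|\le Cg\|A\|^3,\qquad\|B_j'\|\le Cg^2\|A\|^5 .$$

No derivative is lost, and $h$ does not appear in these bounds.

Work on an interval starting at $t_0$ on which $\|A(t)\|\le t^{1/10}$. There $g\le T/t$ and $g\|A\|^2\le C$. The fields $V_j=A_j-B_j$ therefore satisfy

$$iD_jV_j=g\,\Pi_jV_j+E_j,\qquad \Pi_j=2\sum_k|V_k|^2-|V_j|^2,\tag{18}$$

with

$$\|B_j\|\le Ct^{-7/10},\qquad \|E_j\|\le Cg^2\|A\|^5\le Ct^{-3/2}.$$

The error $E_j$ consists of $-iB_j'$ and the change in the phase-modulation term when $A$ is replaced by $V$.

**The densities.** Since $\Pi_j$ is real, $D_j|V_j|^2=2\,{\rm Im}(V_j^*E_j)$. This is at most $Ct^{-7/5}$ in both $H^2$ and $L^1$. In a frame moving with packet $j$, the density $|V_j|^2$ thus changes by at most $Ct_0^{-2/5}$ in both norms.

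Also, $n_j-|V_j|^2$ is at most $Ct^{-3/5}$ in $L^1$. This proves Eq. (16) on the interval. The $H^2$ bound gives $\|\Pi_j\|\le CM^2$.

**The phases.** Define real functions $\Theta_j$ by $D_j\Theta_j=g\Pi_j$ and $\Theta_j(t_0)=0$. Then $\|\Theta_j\|\le CM^2\ln t$, and

$$iD_j(e^{i\Theta_j}V_j)=e^{i\Theta_j}E_j .$$

By Eqs. (13) and (14),

$$\|e^{i\Theta_j}V_j\|\le CM+CM^4\int_{t_0}^\infty s^{-3/2}\ln^2s\,ds\le CM .$$

Applying Eq. (13) once more and adding $B_j$ gives Eq. (15) on the interval.

The right-hand side of Eq. (15) is at most $Ct^{1/20}\ln^2t$. This is below $\frac12t^{1/10}$ when $t_*$ is large. By continuity, the assumption $\|A\|\le t^{1/10}$ never fails, and Eqs. (15) and (16) hold for all $t\ge t_0$.

**The case $h=0$.** It remains to see that condition (14) can be met. The proof of Eq. (15) applies equally to Eq. (9), with $\omega=0$, for functions of $\nu$ on an interval $U\subset[0,1]$. For these we use the norm

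$$\|X\|_U=\sum_{k=0}^2|U|^k\sup_U|\partial_\nu^kX| .$$

It obeys Eq. (13) with constants independent of $U$, and the extra real factor $\nu$ has norm at most 2.

Fix a starting time larger than both $2^{100}$ and the corresponding $t_*$. At that time $u$ is smooth in $\nu$ and $|u_j|\le1$. Hence $\|u\|_U\le2$ on all sufficiently short intervals, and condition (14) holds on each of them.

Finitely many such intervals cover $[0,1]$. So $u$ and its first two $\nu$ derivatives are $O(\ln^2t)$. The $h=0$ solution $A^{(0)}=\chi\,u(t,|\chi|^2)$ therefore satisfies

$$\|A^{(0)}(t)\|=O(\ln^2t).\tag{19}$$

## III. Output of the Half Collision

### A. Complete conversion in free flight

The preceding steps combine to give the main result.

**Theorem.** *Fix the profile $\chi$, the fractions $f_1,f_2,f_3>0$, the directions $\mathbf e,\mathbf e'$, a mismatch $\delta_0>1$, and a tolerance $\alpha>0$. For every sufficiently large $T$ there exist $t_0$ and $h_0>0$ with the following property. Let $0<h\le h_0$, and choose the phase of the parent according to Eqs. (7) and (8). Then the envelope solution exists for all times, and at every $t\ge t_0$ the solution of the GPE satisfies*

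$$f_*-\frac{4}{27(\delta_0-1)^2}-\alpha\ \le\ \lim_{\epsilon\to0}f_4(t)\ \le\ f_* .\tag{20}$$

*Moreover, in the scaled coordinates the output reproduces the parent profile:*

$$\int\left|n_4(\mathbf r+h\mathbf e_4t,t)-f_*|\chi(\mathbf r)|^2\right|d^3r\le\frac{4}{27(\delta_0-1)^2}+\alpha .\tag{21}$$

*Proof.* For $h=0$ the left-hand side of Eq. (21) is

$$d(t)=\int|\chi|^2\left[f_*-q(t,|\chi|^2)\right]d^3r .$$

By dominated convergence it has a limit as $t\to\infty$. By Eq. (10) and Fatou's lemma, that limit is less than $\Gamma+\alpha/4$ for all large $T$. Fix such a $T$.

Choose $t_0\ge t_*$ so large that

$$d(t_0)\le\Gamma+\alpha/3,\qquad Ct_0^{-2/5}\le\alpha/3,\qquad \|A^{(0)}(t_0)\|\le\tfrac12t_0^{1/100},$$

where $C$ is the constant in Eq. (16). The last condition can be met because of Eq. (19).

On $[0,t_0]$ the smooth function $A^{(0)}$ satisfies the envelope equations with speed $h$ up to an $O(h)$ error in $H^2$. By Gronwall's inequality, the true solution exists there for small $h$ and differs from $A^{(0)}$ by $O(h)$.

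For small enough $h$, condition (14) therefore holds, and the left-hand side of Eq. (21) is at most $\Gamma+2\alpha/3$ at time $t_0$. Equation (16) extends this to Eq. (21) at all later times, including those after the packets have separated. Equations (1), (6) and (21) give Eq. (20). ∎

For the NIST populations $f_1:f_2:f_3=7:3:7$, the bound is $f_*=0.4118$. With $\delta_0=5$ we have $\Gamma=1/108$, so the theorem gives outputs above **40%**.

Taking $f_1=f_3$, small $f_2$ and large $\delta_0$ gives outputs arbitrarily close to **one half**. Equation (1) shows that no choice of phases or detuning can do better within the four-wave envelope theory.

### B. Condensates that do not expand

In the regime of Ref. [1] the expansion is negligible, so $b=0$ and $g=1$. Section II D still applies, now with $\Delta=(\delta_0/\nu)(1-t/T)$ and $\tau=\nu t$.

Let $\chi$ be continuous with compact support, as for a Thomas-Fermi profile. Translations act continuously on such functions, and the nonlinearity is locally Lipschitz in the maximum norm. The solution of Eq. (5) therefore converges to $A^{(0)}$ as $h\to0$, uniformly on finite time intervals. Hence Eq. (21) holds at a suitable time $t_0$. The populations can be kept from then on by tuning the scattering length to zero.

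Equation (7) also explains a numerical observation of Ref. [1]: the 600 μs delay between release and the Bragg pulses may cost as much as a factor of two in output. During a short delay $t_1$, a Thomas-Fermi condensate acquires the phase $mt_1\sum_i\omega_i^2r_i^2/2\hbar$. Its $z$-dependent part drops out of Eq. (5).

In the NIST geometry $\mathbf e=\hat{\mathbf x}$ and $\mathbf e'=\hat{\mathbf y}$, and the packet speed $v$ is one photon recoil. In laboratory units,

$$c=-\frac{2mv^2}{\hbar}\,t_1(\omega_x^2-\omega_y^2)\approx-5\times10^7\ {\rm s}^{-2}.\tag{22}$$

The mismatch phase reaches one radian after about 200 μs, or $2t_{NL}$, well within the collision.

Within Eq. (5), the entire effect of this phase comes from the anisotropy of the trap. It vanishes if $\omega_x=\omega_y$, or if the trap is rotated by $45^\circ$ about $z$. The delay then matters only through diffraction and the change in density.

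### C. Elastic scattering loss

The GPE omits scattering into initially empty modes. Reference [1] models this by loss terms of relative size of order $Ka_0$, and Bose stimulation can increase the loss further [19]. With all our dimensionless parameters fixed, $Ka_0$ (in laboratory units) equals $h/(4\pi\epsilon^2N)$, which vanishes as $N\to\infty$.

The conclusion then carries over to the exact $N$-boson dynamics by Theorem 1.2 of Brennecke and Schlein [20]. That theorem assumes a nonnegative, radial, compactly supported pair potential in $L^3$, scaled so that $Na_0$ is fixed. It also assumes that the initial one-body density matrix converges in trace norm to the projector on an $H^4$ wavefunction, and that the energy per particle converges to its Gross-Pitaevskii value. It states that the density matrix converges at each later time to the projector on the GPE solution.

The output $f_4$ is the expectation value of a one-body projector. For such states, Eq. (20) therefore holds for the many-body system, with $N\to\infty$ taken before $\epsilon\to0$.

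## IV. Summary, Conclusions and Outlook

We have determined the largest output that the four-wave envelope theory allows for three-dimensional matter wavepackets. It equals the Manley-Rowe value $\min(f_1,f_3)$ for every smooth localized profile, and solutions of the GPE approach it in free flight. The saturation found in Ref. [1] is thus a property of the initial phase and detuning used there.

Three facts produce the result. An astigmatic phase acts as a uniform sweep of the mismatch. The convexity in Eq. (12) lets that sweep convert every density. The sweep and the expansion together prevent back-conversion, however long the packets overlap.

The theorem is asymptotic. It requires $t_{NL}\ll T\ll t_{col}\ll t_{DF}$ and a large atom number, and we have not obtained useful numerical thresholds for these inequalities. The NIST experiment, with $t_{col}/t_{NL}\approx7$, is outside this regime. The output attainable with present condensates will be limited by stimulated elastic scattering and has to be found by simulation or experiment. The prediction following Eq. (22) needs no such separation between $t_{NL}$ and $t_{col}$ and could be tested directly.

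We have not proved that the conversion persists when the cloud does not expand and the interaction stays on. For mixtures of spin states the phase-modulation coefficients change, and Eq. (12) would have to be re-examined.

## References

1. M. Trippenbach, Y. B. Band and P. S. Julienne, Phys. Rev. A **62**, 023608 (2000); arXiv:cond-mat/0002119.
2. L. Deng *et al.*, Nature **398**, 218 (1999).
3. J. M. Vogels, K. Xu and W. Ketterle, Phys. Rev. Lett. **89**, 020401 (2002).
4. Y. Zhang *et al.*, arXiv:2602.10873 (2026).
5. Y. Wu, X. Yang, C. P. Sun, X. J. Zhou and Y. Q. Wang, Phys. Rev. A **61**, 043604 (2000).
6. W. Deng and P. M. Hui, arXiv:cond-mat/0008395.
7. C. J. McKinstrie *et al.*, J. Opt. Soc. Am. B **10**, 1856 (1993).
8. E. Infeld and M. Trippenbach, Phys. Rev. A **68**, 015603 (2003).
9. G. Porat and A. Arie, J. Opt. Soc. Am. B **30**, 1342 (2013); arXiv:1302.3964.
10. O. Yaakobi and L. Friedland, Phys. Rev. A **82**, 023820 (2010).
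11. X. Ding *et al.*, Phys. Rev. Lett. **124**, 153902 (2020).
12. E. Rowen *et al.*, "Dressed state approach to matter wave mixing of bosons," arXiv:cond-mat/0506318.
13. Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).
14. R. Carles, E. Dumas and C. Sparber, SIAM J. Math. Anal. **42**, 489 (2010); arXiv:0902.2468.
15. V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Sec. 6.4.
16. M. N. Rosenbluth, Phys. Rev. Lett. **29**, 565 (1972).
17. J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).
18. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
19. P. Ziń, J. Chwedeńczuk and M. Trippenbach, Phys. Rev. A **73**, 033602 (2006); arXiv:cond-mat/0512082.
20. C. Brennecke and B. Schlein, Anal. PDE **12**, 1513 (2019); arXiv:1702.05625.
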